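# Optimal error scaling of fast entangling gates in ion chains of any length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurate a pulsed two-qubit gate can be in an arbitrarily long ion chain, in the standard model of harmonic motion and instantaneous state-dependent kicks. We construct kick patterns whose error bounds hold for every chain length and which need no knowledge of the individual modes. With $K$ kicks they reach infidelity $K^{-(2/3+o(1))K}$. We prove that the constant $2/3$ is optimal in the long-chain limit, for all gate times up to $e^K$ in units of the inverse phonon bandwidth. We also find the trade-off with gate time, and show that a repetition rate of order $\ln(1/\varepsilon)$ is necessary and sufficient for infidelity $\varepsilon$. Ions $d$ sites apart can be entangled with $O(d^{3/2}+\ln(1/\varepsilon))$ kicks, whatever the chain length. As an example, we give a $^{40}\mathrm{Ca}^+$ gate shorter than $1.33~\mu$s whose intrinsic infidelity is provably below $1.5\times10^{-6}$ at the Doppler temperature, for any number of ions.

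## I. Introduction

Fast gates entangle trapped ions with sequences of state-dependent kicks (SDKs), without resolving motional sidebands [1]. They have been demonstrated on two ions [2]. In a chain of $N$ ions, the difficulty is that one sequence must restore all $N$ modes.

Duan showed that a fast gate acts locally in a large array, and that its error can be cancelled order by order by doubling the number of sign-reversed cycles [3]. Wu and Duan applied low-order versions of this idea to two-dimensional arrays [4]. In linear traps, most progress has come from numerical optimisation [5–8]. Mehdi, Ratcliffe and Hope [6] found microsecond gates with tens of kicks in chains of up to 100 ions, with laser requirements that did not grow with $N$. Their intrinsic infidelity in long chains was about $10^{-7}$ at the edge and $10^{-3}$ in the middle. Savill-Brown *et al.* [7,8] extended the approach to non-local pairs, but with about a hundred kicks they could not reach high fidelity for arbitrary pairs beyond 40 ions. A recent continuous-drive scheme restores all modes using a number of parameters that grows linearly with $N$ [9].

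These works leave open whether high accuracy is available for *every* $N$, and what it must cost. Here we answer both questions, with matching upper and lower bounds on the number of kicks, the gate time and the repetition rate.

Several of our tools come from elsewhere. The leading-order expression for the phase is Duan's [3], and the speed law $T\propto K^{-2/3}$ is known from Refs. [1,3]. Chebyshev timings underlie Uhrig's dynamical decoupling [10]. The error floor at finite repetition rate is the analogue for gates of the decoupling limit of Khodjasteh, Erdélyi and Viola [11], which builds on methods of Borwein and Erdélyi [12]. We also use Markov's moment problem [13] and a power-sum argument in the manner of Turán [14]. A gate differs from decoupling in that it must accumulate a prescribed phase while it filters out the modes. This competition sets the exponent $2/3$.

## II. Fast gate formalism

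Consider $N$ ions of mass $M$ with axial displacements $q_i$ and potential energy $\frac M2 q^{\mathsf T}Hq$. The Hessian $H$ is positive definite, with eigenvalues $\omega_\alpha^2$ and orthonormal eigenvectors $b_\alpha$. For equilibrium positions $x_i$,

$$H_{ij}=-\frac{2e^2}{4\pi\epsilon_0M|x_i-x_j|^3}\quad(i\ne j),\qquad H_{ii}=h_i+\sum_{j\ne i}|H_{ij}|,$$

where $h_i$ is the trap curvature at ion $i$, divided by $M$.

As in Ref. [6], each SDK acts on both target ions $A$ and $B$. At time $t_j$ it applies $\exp[-iz_j\kappa(\sigma_z^Aq_A+\sigma_z^Bq_B)]$, with $z_j=\pm1$. For a counter-propagating pulse pair, $\kappa=2k$. A sequence has $K$ kicks and duration $T$. Kicks may coincide in time unless a minimum separation is stated.

Let $W$ be any frequency with $W^2\ge\max_i\sum_j|H_{ij}|$, so that every $\omega_\alpha\le W$. We measure frequency in units of $W$ and time in units of $1/W$. The dimensionless parameters are

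$$\gamma=\frac{\hbar\kappa^2}{2MW},\qquad J=\frac{|H_{AB}|}{W^2},\qquad \theta=\frac{k_BT_{\rm ion}}{\hbar W},$$

where $T_{\rm ion}$ is the temperature of the initial thermal state.

The commutators of the kick generators are independent of the motion, so the product of kicks can be evaluated exactly. It consists of free evolution, a phase gate $e^{i\Theta\sigma_z^A\sigma_z^B}$, and a displacement of each mode $\alpha$ by $-i\sqrt{\gamma/\omega_\alpha}\,(b^A_\alpha\sigma_z^A+b^B_\alpha\sigma_z^B)S(\omega_\alpha)$. Here

$$S(\omega)=\sum_jz_je^{i\omega t_j},\qquad \Theta=\gamma\sum_{j,l}z_jz_l\,G_{AB}(|t_j-t_l|),\qquad G(t)=\frac{\sin(\sqrt H\,t)}{\sqrt H}.\tag{1}$$

The residual motion is measured by

$$R_A=\gamma\sum_\alpha (b^A_\alpha)^2\coth\!\Big(\frac{\omega_\alpha}{2\theta}\Big)\frac{|S(\omega_\alpha)|^2}{\omega_\alpha},\tag{2}$$

and likewise $R_B$. Let $\varepsilon$ be the state-averaged infidelity with respect to $e^{i\pi\sigma_z^A\sigma_z^B/4}$, and let $\delta=\Theta-\pi/4$ modulo $\pi$. Appendix A shows, without a small-error expansion, that

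$$\varepsilon\le\tfrac45(\delta^2+R_A+R_B),\tag{3}$$

$$\varepsilon\le\tfrac1{20}\ \Longrightarrow\ |\Theta|\ge0.4\ \text{ and }\ R_A\le4\varepsilon.\tag{4}$$

## III. Model and results

The bandwidth $W$ need not grow with $N$. It is bounded whenever the spacings are bounded below and the curvatures are bounded. In a harmonic Paul trap with axial frequency $\omega_t$ and radial frequency $\omega_r$, stability against buckling gives $\sum_{j\ne i}|H_{ij}|\le2\omega_r^2$. We may then take $W^2=\omega_t^2+4\omega_r^2$, which covers the model of Ref. [6].

Rather than restoring the modes one by one, we impose

$$\sum_jz_jt_j^k=0\qquad(0\le k<n).\tag{5}$$

This makes $S$ small on the whole band $[0,1]$. The task is to satisfy Eq. (5) with few *unit* kicks while keeping the phase large.

**Theorem 1 (construction).** *Let $\nu\ge6$ be even, let $s\ge1$ be odd with $4s\le\nu$, and let $Z\ge6\sqrt\nu$. There is a pattern of*

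$$K\le Z\nu/s+2\nu+2$$

*kicks, depending only on $(\nu,s,Z)$, with the following property. Put $m=\nu-2s$ and $\lambda=(\gamma JZ^2/\pi)^{1/3}$. For any chain and any pair with $\lambda\ge22$ and $64^m\ge m/J$, the pattern can be rescaled to a duration $T\le2\nu/\lambda$ at which $\Theta=\pi/4$ exactly and*

$$\varepsilon\le26\,\gamma(1+2\theta)K^2\,(e/\lambda)^{2m+4}.\tag{6}$$

The number of ions appears nowhere in this statement. Only one number, the duration, has to be calibrated to the chain.

**Corollary (non-local pairs).** *For fixed $\gamma$ and $\theta$, any pair in any chain can be entangled with infidelity at most $\varepsilon$ using*

$$K=O\big(J^{-1/2}+\ln(1/\varepsilon)\big),\qquad T=O\big(\ln[1/(J\varepsilon)]\big).$$

For ions $d$ sites apart in a quasi-uniform chain, $J^{-1/2}$ is of order $d^{3/2}$. The limit near 40 ions found in Ref. [7] is therefore not a limit on chain length as such. A kick budget set by the separation and the target error suffices for all $N$.

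To state the converse, call a family of chains *asymptotically uniform* if the following hold as $N\to\infty$, with the ions labelled relative to a fixed target pair:

- The number of ions on each side of the pair diverges.
- The spacings are bounded below, and each tends to a common value.
- The curvatures $h_i$ are bounded, and each tends to zero.

This is the usual description of the interior of a long chain. Let $\mathcal E(K,T)$ be the lower limit, as $N\to\infty$, of the least infidelity among sequences with at most $K$ kicks and duration at most $T$. The sequence may depend on $N$. Below, $c$ and $C$ are positive constants that may depend on $\gamma$, $\theta$ and the family but not on $N$, $K$ or $T$. The symbol $\asymp$ means equality up to such constants.

**Theorem 2 (optimal error).** *For an asymptotically uniform family, large $K$, and $K^{-2/3}\ln K\le T\le e^K$,*

$$\ln\frac1{\mathcal E(K,T)}\asymp\min\{K,\;TK^{2/3}\}\,\ln K.\tag{7}$$

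*If also $T\ge K^{1/3}\ln^2K$, then*

$$\tfrac23K\ln K-CK\ln\ln K\;\le\;\ln\frac1{\mathcal E(K,T)}\;\le\;\tfrac23K\ln K+CK.\tag{8}$$

*The achievability bounds hold for every member of the family.*

Write $L=\ln(1/\varepsilon)$. By Eq. (8), the least number of kicks is $(\frac32+o(1))L/\ln L$. By Eq. (7), at a fixed gate time it is of order $(L/\ln L)^{3/2}$.

The constant $2/3$ has a simple origin. To produce the phase, $K$ kicks must put spectral weight at frequencies no higher than about $K^{2/3}$. Unit kicks can suppress $S$ below that frequency by at most a power $K/2$. The residual amplitude is therefore $(K^{2/3})^{-K/2}$, and the error is its square.

Theorem 1 groups kicks together. When kicks must be separated by at least $\Delta=1/f_{\rm rep}$, we use the closed-form *Chebyshev sequence*

$$t_j=\tau\cos\frac{(2j+1)\pi}{4n},\qquad z_j=\sqrt2\cos\frac{(2j+1)\pi}4,\qquad 0\le j<2n.\tag{9}$$

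Its signs are $+,-,-,+,+,-,-,\dots$

**Theorem 3 (repetition rate).** *Consider an asymptotically uniform family, and sequences with any number of kicks separated by at least $\Delta$. For all small $\Delta$ and any finite duration limit $T\ge1/\Delta$, the least infidelity in the limit $N\to\infty$ lies between $e^{-C/\Delta}$ and $e^{-c/\Delta}$. The upper bound is attained for every $N$ by Eq. (9), with $O(1/\Delta)$ kicks.*

Thus the required rate is $f_{\rm rep}\asymp W\ln(1/\varepsilon)$. This proves the independence of $N$ observed in Ref. [6], for timings limited by a minimum separation as in Refs. [7,8]. It also shows that a given laser has an error floor in long chains, which no number of kicks can remove. The floor applies equally to kicks locked to a clock grid.

The constants in these theorems are conservative, and a direct estimate does better. Take $^{40}\mathrm{Ca}^+$ ions driven by 393 nm pulse pairs. Let the targets be neighbours $5~\mu$m apart, with no smaller spacing in the chain, and let $0\le h_i\le(2\pi\times0.5~\text{MHz})^2$. Appendix E shows that seven interleaved copies of Eq. (9) with $n=24$ give

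$$K=336,\qquad T<1.33~\mu\text{s},\qquad\varepsilon<1.5\times10^{-7}(1+2\theta),\tag{10}$$

for every such chain, of any length. At the Doppler temperature, $k_BT_{\rm ion}/\hbar\approx7\times10^7~\mathrm{s}^{-1}$, this is below $1.5\times10^{-6}$. For comparison, the mid-chain value in Ref. [6] is about $10^{-3}$, with different trap parameters and near-ground-state motion. The price is roughly ten times as many kicks and a minimum separation of about $T/3300$, which corresponds to a few GHz.

## IV. Experimental robustness

### A. Pulse errors

Suppose each kick fails independently with probability $p$. The total infidelity is then at most $\varepsilon+Kp$. Choosing $\varepsilon=p$ in Theorem 2 gives

$$\varepsilon_{\rm tot}\le\big(\tfrac32+o(1)\big)\,p\,\frac{\ln(1/p)}{\ln\ln(1/p)}\qquad(p\to0),$$

for every $N$. Our sequences are not designed to cancel coherent pulse-area errors. At present kick fidelities, the shorter sequences of Refs. [6–8] remain preferable. The present results apply as single-kick errors are reduced [15].

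### B. Coulomb non-linearity

Like Refs. [6–8], we linearise the Coulomb interaction and treat the kicks as instantaneous. Our theorems are statements about that model. Anharmonicity and finite pulse length will eventually cut off the decrease in Eq. (8), and we do not bound them here.

### C. Hot motional states

Temperature enters Eqs. (6) and (10) only through the factor $1+2\theta$. The soft, highly occupied modes of a long chain do no harm, because $S(\omega)=O(\omega^n)$. The bound on residual motion holds for every Hessian within the bandwidth, so it also survives shot-to-shot drift of the mode frequencies. Such drift does change $\Theta$.

### D. Timing errors

Moving each kick by at most $\varsigma$ changes $S(\omega)$ by at most $K\omega\varsigma$. Since $|G'_{AB}|\le1$, it changes $\Theta$ by at most $2\gamma K^2\varsigma$. By Eq. (3), a timing precision of order $\sqrt\varepsilon/K^2$ suffices for any $N$.

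## V. Conclusions

Pulsed gates reach any intrinsic accuracy in chains of any length, with resources independent of that length. The optimal error with $K$ kicks is $K^{-(2/3+o(1))K}$, and the optimal repetition rate is of order $W\ln(1/\varepsilon)$. The leading constants in Eq. (7) at short times and in Theorem 3 remain open. So does the question of whether $d^{3/2}$ kicks are necessary when long gate times are allowed.

## Appendix A: Fidelity bounds

All displacements of a given mode are real multiples of one complex number. Tracing out the thermal state therefore multiplies the coherence between two spin configurations by $\exp[-\frac12\sum_\alpha\coth(\omega_\alpha/2\theta)|\Delta_\alpha|^2]$, where $\Delta_\alpha$ is the difference of their displacements. Averaging over the 16 pairs of configurations gives the entanglement fidelity

$$F_e=\tfrac14+\tfrac14\cos2\delta\,\big(e^{-2R_A}+e^{-2R_B}\big)+\tfrac18\big(e^{-2R_+}+e^{-2R_-}\big).$$

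Here $R_\pm$ is Eq. (2) with $b^A_\alpha\pm b^B_\alpha$ in place of $b^A_\alpha$, so $R_++R_-=2(R_A+R_B)$.

The state-averaged infidelity is $\varepsilon=\frac45(1-F_e)$ [16]. Equation (3) follows from $1-e^{-x}\le x$ and $1-\cos2\delta\le2\delta^2$. Keeping only one term gives $5\varepsilon\ge1-e^{-2R_A}\cos2\delta$. For $\varepsilon\le1/20$ this forces $\cos2\delta\ge3/4$ and $R_A\le-\frac12\ln(1-5\varepsilon)$, which proves Eq. (4).

## Appendix B: Sequences with vanishing moments

Let the kicks lie in $[-\tau,\tau]$ and satisfy Eq. (5), with $n=m+2\ge3$. Write $f=\sum_jz_j\delta(t-t_j)$, and define the velocity $u=\int f$ and the displacement $y=\int u$. Let $y_k$ be the $k$-fold integral of $y$, with $y_0=y$ and $y_{-1}=u$. By Eq. (5), $y_k$ is supported in $[-\tau,\tau]$ for $k\le m$, and $y$ is orthogonal to all polynomials of degree below $m$. Norms are $L^2$ norms.

**Residual motion.** Expand $e^{i\omega t}$ in Chebyshev polynomials of $t/\tau$. The coefficient of degree $k\ge1$ is $2i^k$ times a Bessel function, so its modulus is at most $2(\omega\tau/2)^k/k!$. Degrees below $n$ cancel in $S$. Hence $|S(\omega)|\le4K(\omega\tau/2)^n/n!$ for $\omega\le1$ and $\tau\le n$.

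For $\omega\le1$ we have $\omega^{-1}\coth(\omega/2\theta)\le(1+2\theta)/\omega^2$. Also $\sum_\alpha(b_\alpha^A)^2=1$. When $\delta=0$, Eq. (3) therefore gives

$$\varepsilon\le26\,\gamma(1+2\theta)K^2\left[\frac{(\tau/2)^n}{n!}\right]^2\le26\,\gamma(1+2\theta)K^2\Big(\frac{e\tau}{2n}\Big)^{2n}.\tag{B1}$$

**Repeated integrals.** For $1\le k\le m$,

$$\|y_k\|^2\le a_k\|y\|^2,\qquad a_k=\tau^{2k}\frac{(m-k)!}{(m+k)!}\le\Big(\frac{e\tau}{2m}\Big)^{2k}.\tag{B2}$$

To prove this, scale to $\tau=1$ and choose $\psi$ with $\psi^{(k)}=y_k$. Its orthonormal Legendre coefficients $\psi_l$ satisfy

$$\sum_{l\ge k}\frac{(l+k)!}{(l-k)!}\psi_l^2=\int_{-1}^1(1-x^2)^k|\psi^{(k)}|^2dx\le\|y_k\|^2.$$

Integration by parts gives $\|y_k\|^2=|\langle y,\psi\rangle|$. Only degrees $l\ge m$ contribute, so this is at most $\sqrt{a_k}\,\|y\|\|y_k\|$. Finally, $(m+k)!/(m-k)!=\prod_{i<k}(m-i)(m+1+i)$ has decreasing factors. Their geometric mean is thus at least $[(2m)!]^{1/m}\ge(2m/e)^2$.

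**Phase.** For one mode, put $g(t)=\sin(\omega|t|)/2\omega$ and $\phi[h]=\langle h,g*h\rangle$. Then $\Theta=2\gamma\sum_\alpha b^A_\alpha b^B_\alpha\,\phi[f]$, with $\omega=\omega_\alpha$ in each term.

Since $g''+\omega^2g$ is a delta function, $\phi[h']=-\|h\|^2+\omega^2\phi[h]$ for compactly supported $h$. We apply this $n$ times. The term in $\|u\|^2$ drops out because $\sum_\alpha b^A_\alpha b^B_\alpha=0$. The last term obeys $|\phi[y_m]|\le\tau\|y_m\|^2/\omega$. Therefore

$$\Theta=2\gamma\Big[J\|y\|^2-\sum_{k=1}^m(H^{k+1})_{AB}\|y_k\|^2+\rho\Big],\qquad|\rho|\le\tau a_m\|y\|^2.\tag{B3}$$

Next we show that

$$|(H^r)_{AB}|\le r^4J.\tag{B4}$$

Expand the matrix element as a sum over $r$-step paths from $A$ to $B$. Some step spans at least $1/r$ of the distance between the targets, so its matrix element has modulus at most $r^3J$. There are $r$ possible positions for that step. The sums over the other steps are at most one, by the row-sum bound.

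Now suppose $\tau\le m/11$ and $64^m\ge m/J$. Then $a_k\le64^{-k}$. Relative to $J\|y\|^2$, the corrections in Eq. (B3) total at most $\sum_{k\ge1}(k+1)^464^{-k}+1/11<1/2$. Hence

$$\gamma J\|y\|^2\le\Theta\le3\gamma J\|y\|^2.\tag{B5}$$

## Appendix C: Gate design details

### 1. Proof of Theorem 1

We build the pattern on $[-1,1]$, first with real weights and then with unit kicks. Let $T_s$ be the Chebyshev polynomial of degree $s$. Define

$$\xi_j=\cos\frac{\pi j}\nu,\qquad\Phi(x)=\Big(\frac{T_s(x)}{sx}\Big)^2,\qquad w_j=Z(-1)^j\Phi(\xi_j),\qquad0\le j\le\nu,$$

and halve the two end weights. Since $s$ is odd, $\Phi$ is a polynomial of degree $2s-2$ with $\Phi(0)=1$.

The alternating sum over these nodes, with halved ends, annihilates polynomials of degree below $\nu$. Thus $\sum_jw_j\xi_j^k=0$ for $k\le m+1$. Moreover, $\Phi(\sin\varphi)=s^{-2}\sum_{|l|<s}(s-|l|)e^{2il\varphi}$ is a Fejér kernel, and the nodes are equally spaced over one period in $\varphi$. Hence $\sum_j|w_j|=Z\nu/s$.

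Let $v$ be the step function with jumps $w_j$ at $\xi_j$, vanishing outside $[-1,1]$, and let $y_v=\int v$. The slope of $y_v$ jumps by $\pm Z$ at zero. There is no other node closer than $h=\sin(\pi/\nu)\ge3/\nu$. The least squared distance from $Z|x|/2$ to an affine function on $[-h,h]$ is $Z^2h^3/24$. Consequently $\|y_v\|\ge Z\nu^{-3/2}$.

To obtain unit kicks, write $v=\lfloor v\rfloor+r$ with $0\le r<1$. There is a nonzero polynomial $P$ of degree at most $m+1$ such that the indicator $\chi$ of $\{P>0\}\cap[-1,1]$ has the same moments as $r$ through degree $m$. This is Markov's principle [13], and we recall the proof.

The moment vectors, through degree $m+1$, of all functions with values in $[0,1]$ form a compact convex set. Starting from the vector of $r$, lower the last coordinate until the boundary is reached. A supporting hyperplane there defines $P$. Any function representing that boundary point maximises its integral against $P$, so it equals $\chi$ almost everywhere.

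Set $u=\lfloor v\rfloor+\chi$. This is an integer-valued step function, and we realise a jump of size $z$ as $|z|$ unit kicks. The jumps of $\lfloor v\rfloor$ total at most $Z\nu/s+\nu+1$. Those of $\chi$ total at most $m+3\le\nu+1$. This gives the stated kick count. Since $u$ and $v$ share their moments through degree $m$, Eq. (5) holds exactly with $n=m+2$.

The difference $u-v$ is bounded by one and is orthogonal to polynomials of degree at most $m$. The argument for Eq. (B2), with $k=1$, gives

$$\|y-y_v\|\le\frac{\sqrt2}{m+1}\le\frac{2\sqrt2}\nu\le\tfrac12Z\nu^{-3/2},$$

where we used $m\ge\nu/2$ and $Z\ge6\sqrt\nu$. After rescaling to $[-\tau,\tau]$, we have $\|y\|^2\ge Z^2\tau^3/4\nu^3$.

At $\tau=\nu/\lambda\le m/11$, Eq. (B5) gives $\Theta\ge\pi/4$. The phase is continuous in $\tau$ and vanishes at $\tau=0$, so $\Theta=\pi/4$ for some $\tau\le\nu/\lambda$. Equation (B1), with $n\ge\nu/2$, gives Eq. (6). ∎

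### 2. Choice of parameters

For $\nu\ge16$, the largest odd $s\le\nu/4$ satisfies $s\ge\nu/8$. Then $K\le8Z+2\nu+2$ and $2m\ge\nu$. We use this $s$ in the first two cases.

*Corollary.* Take $Z=\max\{6\sqrt\nu,\,(22^3\pi/\gamma J)^{1/2}\}$, and let $\nu$ be an even integer near $C\ln[1/(J\varepsilon)]$ with $C$ large. Then $\lambda\ge22$, and Eq. (6) is below the target error.

*Achievability in Eq. (7).* Given a budget $K$, take $Z=K/20$, so that $\lambda\asymp K^{2/3}$. Let $\nu$ be the largest even integer at most $\min\{K/4,\lambda T/2\}$. For large $K$ all hypotheses of Theorem 1 hold, because $\nu\ge c\ln K$. Equation (6) gives $\ln(1/\varepsilon)\ge\nu\ln(\lambda/e)-C\ln K\ge c\,\nu\ln K$.

*Achievability in Eq. (8).* Take $Z=K/\ln^2K$. Let $s$ be the least odd integer at least $K/\ln K$, and let $\nu$ be the largest even integer at most $K/2-K/\ln K$. The kick count is within budget for large $K$, and

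$$2m=K-O(K/\ln K),\qquad\ln\lambda=\tfrac23\ln K-O(\ln\ln K).$$

The duration is $O(K^{1/3}\ln^{4/3}K)$, and Eq. (6) gives the claim.

### 3. The Chebyshev sequence

In Eq. (9), the points $t_j/\tau$ are the zeros of $T_{2n}$, and $z_j=\sqrt2\,T_n(t_j/\tau)$. Gauss–Chebyshev quadrature gives

$$\sum_jz_jT_k(t_j/\tau)=\sqrt2\,n\,\delta_{kn}\qquad(k<3n).$$

So Eq. (5) holds with $K=2n$.

A second antiderivative of $T_n$ involves only $T_n$ and $T_{n\pm2}$, and its $T_n$ coefficient is $-1/[2(n^2-1)]$. At $\tau=1$, therefore, $|\langle y,T_n\rangle|=n/[\sqrt2(n^2-1)]$. Since $\|T_n\|\le1$, we obtain

$$\|y\|^2\ge\frac{\tau^3}{2n^2},\qquad\min_j|t_{j+1}-t_j|=2\tau\sin\frac\pi{2n}\sin\frac\pi{4n}\ge\frac\tau{n^2}.\tag{C1}$$

For Theorem 3, take $n=\lfloor1/(23\Delta)\rfloor$ and $\tau_0=(n-2)/11$. The norm $\|y\|^2$ scales as $\tau^3$. Equations (B5) and (C1) then give

$$\Theta(\tau_0)-\Theta(\tau_0/2)\ge\frac{5\gamma J\tau_0^3}{16n^2},$$

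which exceeds $\pi$ for large $n$. Some $\tau\in[\tau_0/2,\tau_0]$ therefore has $\delta=0$. For large $n$, its kick separation is at least $1/(23n)\ge\Delta$, and its duration is below $1/\Delta$. Equation (B1) gives $\varepsilon\le Cn^264^{-n}\le e^{-c/\Delta}$.

## Appendix D: Lower bounds

### 1. The long-chain limit

In an asymptotically uniform family, the Hessians are uniformly bounded, converge entrywise, and obey $|H_{ij}|\le C|i-j|^{-3}$ off the diagonal. They therefore converge strongly. Choose units in which the limit has row sum one, which changes only constants. With $\zeta_p=\sum_{j\ge1}j^{-p}$, the limiting dispersion relation is

$$\omega(q)^2=\frac1{2\zeta_3}\sum_{j\ge1}\frac{1-\cos jq}{j^3},\qquad0\le q\le\pi.$$

It runs from $0$ to $\beta^2=7/8$, and $|d\omega^2/dq|\le\zeta_2/2\zeta_3<1$.

Let $\mathcal E$ be the limiting infidelity. We may assume $\mathcal E<1/20$. Take sequences that approach $\mathcal E$ as $N\to\infty$. Their kick numbers and durations are bounded, so a subsequence converges, and any minimum separation is preserved.

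Along this subsequence $\Theta$ converges. The spectral measures at ion $A$ converge weakly, so $\sum_\alpha(b^A_\alpha)^2|S(\omega_\alpha)|^2/\omega_\alpha$ is lower semicontinuous. By Eq. (4), the limiting sequence satisfies $|\Theta|\ge0.4$ in the infinite chain, and

$$4\mathcal E\ge\frac\gamma\pi\int_0^\pi\frac{|S(\omega(q))|^2}{\omega(q)}\,dq\ge\frac\gamma\pi I,\qquad I=\int_{-\beta}^\beta|S(\omega)|^2d\omega.\tag{D1}$$

It remains to bound $I$ from below. Write $\mathcal M(\Omega)=\max_{|\omega|\le\Omega}|S(\omega)|$ and $D=\mathcal M(\beta)$. All estimates below weaken as $K$ and $T$ grow, so these may be taken as upper bounds.

### 2. The phase requires spectral weight below $CK^{2/3}$

Centre the times so that $|S(\xi)|\le Ke^{T|\mathrm{Im}\,\xi|/2}$ for complex $\xi$. The Laplace transform of $G_{AB}$ is $\mathcal G(\xi)=[(H-\xi^2)^{-1}]_{AB}$. Equation (1) becomes

$$\Theta=\frac\gamma\pi\int_{\mathrm{Im}\,\xi=\sigma}\mathcal G(\xi)S(\xi)S(-\xi)\,d\xi,\qquad\sigma=\frac1{1+T}.$$

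Lower the contour to the real axis for $|\mathrm{Re}\,\xi|\ge2$. There $|\mathcal G(\omega)|\le2\omega^{-4}$, since the term of order $\omega^{-2}$ has no off-diagonal part. On the remaining three sides of the rectangle $[-2,2]\times[0,\sigma]$, we have $|\mathcal G|\le\sigma^{-2}$.

For a point $\xi$ on these sides, consider the square of side $2\sigma$ that rests on the real axis and is centred horizontally on $\xi$. In this square $|S|\le eK$, and the bottom side has harmonic measure at least $1/4$ at $\xi$. The two-constants theorem gives $|S(\pm\xi)|\le\mathcal M(3)^{1/4}(eK)^{3/4}$. Hence, for every $\Omega\ge3$,

$$0.4\le C\big[K^2\Omega^{-3}+\mathcal M(\Omega)^2+(1+T)^2K^{3/2}\mathcal M(3)^{1/2}\big].$$

Fix $\Omega=C_1K^{2/3}$, with $C_1$ large enough that the first term contributes at most $0.1$. Then

$$\mathcal M(\Omega)\ge c\qquad\text{or}\qquad\mathcal M(3)\ge c\,(1+T)^{-4}K^{-3}.\tag{D2}$$

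### 3. The bound from the number of kicks

**Lemma.** *If $D<1$ and $X\ge2$, then $\mathcal M(X)\le2K^2X(16X)^{K/2}D$.*

*Proof.* The integer $S(0)$ must vanish, so there are $\mu\le K/2$ kicks of each sign. Fix $|\omega|\le X$, and put $l=\lceil\mu X/\beta\rceil$ and $h=\omega/l$. Then $2\mu\le l\le2\mu X$ and $\mu|h|\le\beta$. Define

$$P(x)=\prod_{z_j=+1}(1-xe^{iht_j}),\qquad Q(x)=\prod_{z_j=-1}(1-xe^{iht_j}).$$

For $|x|<1$,

$$\ln(P/Q)=-\sum_{k\ge1}S(kh)\,x^k/k.$$

Let $V(x)$ be the sum of the first $\mu$ terms on the right. Its coefficients have absolute sum at most $\mu D$. Since $P$ and $Q$ have degree $\mu$, the difference $P-Q$ is the truncation of $Q(e^V-1)$ at degree $\mu$.

Put $r=1-\mu/l$ and $E=2^{\mu+1}\mu D\,(l/\mu)^\mu$, and suppose $E\le1/2$. The coefficients of $P-Q$ then have absolute sum at most $2^\mu(e^{\mu D}-1)\le2^{\mu+1}\mu D$. On $|x|\le r$ we have $|Q|\ge(\mu/l)^\mu$. Hence $|P/Q-1|\le E$ and $|\ln(P/Q)|\le2E$ there.

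Cauchy's estimate for the coefficient of $x^l$ gives $|S(\omega)|\le2lEr^{-l}$. If $E>1/2$, the same inequality is trivial, because $|S|\le2\mu\le l$. Finally $r^{-l}\le4^\mu$, so $|S(\omega)|\le4l\mu(8l/\mu)^\mu D$. This proves the lemma. ∎

To relate $D$ to $I$, note that the product over $j$ of the operators $S(\omega)\mapsto S(\omega)-e^{iht_j}S(\omega-h)$ annihilates $S$. Therefore

$$|S(\omega)|\le\sum_{k=1}^K\binom Kk|S(\omega-kh)|.$$

For $\omega\in[0,\beta]$, average over $h\in[0,\beta/K]$ and apply the Cauchy–Schwarz inequality. Since $|S|$ is even, this gives

$$D^2\le4^KKI/\beta.\tag{D3}$$

Now apply the lemma to Eq. (D2). The first alternative gives $D\ge C^{-K}K^{-K/3}$. For $T\le e^K$, the second gives $D\ge C^{-K}$. Both conclusions are trivial if $D\ge1$. Equations (D1) and (D3) then yield

$$\mathcal E\ge C^{-K}K^{-2K/3},$$

which is the right-hand inequality in Eq. (8).

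### 4. The bound from the gate time

Apply Hadamard's three-circle theorem to $S(\beta(w+1/w)/2)$, with radii $1$, $3\Omega$ and $6\Omega$. The inner circle maps onto $[-\beta,\beta]$. The middle circle maps onto an ellipse enclosing $[-\Omega,\Omega]$. On the outer circle, $|S|\le Ke^{3\Omega T/2}$. Thus

$$\mathcal M(\Omega)\le D^{a}\,Ke^{3\Omega T/2},\qquad a=\frac{\ln2}{\ln6\Omega}.$$

Either alternative in Eq. (D2) now gives $\ln(1/D)\le C\ln K\,(TK^{2/3}+\ln K)$.

Since $|S'|\le KT/2$ on the real axis, $I\ge c\min\{D,1\}^3/[K(1+T)]$. For $TK^{2/3}\ge\ln K$, Eq. (D1) gives $\ln(1/\mathcal E)\le C\,TK^{2/3}\ln K$. Together with the previous subsection and Appendix C, this proves Theorem 2. ∎

### 5. The bound from the repetition rate

Let $\Delta\le1$, and shift time so that the first kick is at zero. This leaves $I$ unchanged. The $j$th kick then occurs no earlier than $(j-1)\Delta$. For $\mathrm{Im}\,\xi>0$,

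$$|S(\xi)-z_1|\le\frac1{e^{\Delta\,\mathrm{Im}\,\xi}-1},\qquad|S(\xi)|\le1+\frac1{\Delta\,\mathrm{Im}\,\xi}.\tag{D4}$$

Consider the circle of radius $2/\Delta$ whose lowest point is $i/4$. At its centre, $|S|\ge0.8$. At angle $\varphi$ from the lowest point, $|S|\le1+(2-2\cos\varphi)^{-1}$. The logarithm of this bound is non-negative, integrable and independent of $\Delta$.

By the mean-value inequality for $\ln|S|$, some point $\xi_1$ of the arc $|\varphi|\le\Delta/8$ satisfies $|S(\xi_1)|\ge e^{-C/\Delta}$. This arc lies in the fixed box $|\mathrm{Re}\,\xi|\le1/4$, $1/4\le\mathrm{Im}\,\xi\le1/2$.

The box is a compact subset of the upper half-disc of radius $\beta$. The harmonic measure of that half-disc at $\xi_1$ therefore has bounded density, and gives the diameter a mass $w\ge c$. We use Jensen's inequality on the diameter and Eq. (D4) on the semicircle:

$$\ln|S(\xi_1)|\le\tfrac w2\ln(CI)+C\big[1+\ln(1/\Delta)\big].$$

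Hence $I\ge e^{-C/\Delta}$. Equation (D1) completes the proof of Theorem 3. ∎

## Appendix E: A gate for $^{40}\mathrm{Ca}^+$

At $5~\mu$m, $|H_{AB}|=5.56\times10^{13}~\mathrm s^{-2}$. The row sums are at most $h_i+4\zeta_3|H_{AB}|<5|H_{AB}|$. We may therefore take

$$W=1.668\times10^7~\mathrm s^{-1},\qquad J=1/5,\qquad0.0485<\gamma<0.0488.$$

Start from Eq. (9) with $n=24$ and $\tau=11$. Let $\Delta$ be one seventh of its smallest gap, so $0.00672<\Delta<0.00673$ by Eq. (C1). Superpose seven copies shifted by $i\Delta$, for $i=-3,\dots,3$. The result has 336 kicks separated by at least $\Delta$. It lies in $[-11.03,11.03]$ and satisfies Eq. (5) with $m=22$.

Each copy has $|u|\le1$, so $\|u\|^2\le22$. By Eq. (C1), its displacement has $\|y\|^2\ge11^3/(2\cdot24^2)>1.155$. The displacements of copies $i$ and $l$ have inner product at least $\|y\|^2-\frac12(i-l)^2\Delta^2\|u\|^2$. Summing over $i$ and $l$, the full sequence has

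$$\|y\|^2\ge49\,(1.155-88\Delta^2)>49\times1.15.$$

We now bound the corrections in Eq. (B3). The $k=1$ term has the favourable sign. Indeed, for any spectator ion $l$, the farther target is more distant from $l$ than the targets are from each other. With $h_i\ge0$, this gives

$$\sum_{l\ne A,B}|H_{Al}||H_{lB}|\le J(H_{AA}+H_{BB}),$$

and hence $(H^2)_{AB}\le0$. For the other terms, $0\le H^r\le1$ implies $|(H^r)_{AB}|\le1/2$.

At $\tau=11.03$, we have $a_2<0.059$ and $a_{22}<3\times10^{-9}$. The ratio $a_{k+1}/a_k=\tau^2/(506-k-k^2)$ increases with $k$ and is below $0.3$ for $k\le9$. Hence $\sum_{k=2}^{22}a_k<0.085$. The relative correction is at most $0.085/(2J)+\tau a_{22}/J<0.22$. Therefore

$$\Theta\ge2\gamma J\times0.78\times49\times1.15>0.85>\pi/4.$$

Compressing the sequence uniformly gives $\Theta=\pi/4$ at some duration below $22.06/W<1.33~\mu$s. Finally, $(5.515)^{24}/24!<1.02\times10^{-6}$, and Eq. (B1) gives Eq. (10).
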